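\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1}}\end{center}}

\title{State-Dependent Multilevel Delayed Acceptance MCMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Multilevel Delayed Acceptance (MLDA) sampler of Lykkegaard
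\textit{et al.}\ (2022) to approximations that depend on the current states of all
finer chains, a case those authors left open. We give a computable acceptance
probability and prove detailed balance for hierarchies of any depth and subchains
of any length, with one evaluation of the target per step. For two levels, a lazy
coarse chain of length $n$ and approximation error $\eps$, the worst-case
acceptance rate of this rule decays like $\exp(-\Theta(n\eps^2))$. We show that no
rule satisfying detailed balance improves this order. The decay disappears when
the point at which the approximation is built is randomised. For the additive
state-dependent error model this needs no additional forward solves, and the
acceptance probability, averaged over the data, has a closed form. Three examples
are analysed, including a relaxation time that is uniform in the depth of the
hierarchy and a dimension-free mixing bound for log-concave targets.
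\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) is the standard way to explore a posterior density
$\pi$ known only up to a constant. In Bayesian inverse problems each evaluation of
$\pi$ involves a forward simulation, and the number of such simulations determines
what can be computed. It is therefore attractive to let cheaper approximations do
the exploration and to consult $\pi$ only occasionally, provided that the
resulting chain still has the right equilibrium.

Several refinements of the Metropolis--Hastings algorithm \cite{Met,Has} achieve
this. Liu's surrogate transition method \cite{Liu} proposes the end point of a
subchain that targets a fixed approximation. The Delayed Acceptance (DA) method of
Christen and Fox \cite{CF} takes a single coarse step, but allows the
approximation to depend on the current state. Building on Multilevel MCMC
\cite{DKST}, Lykkegaard, Dodwell, Fox, Mingas and Scheichl \cite{MLDA} nested
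subchains over a whole hierarchy of models. Their main theorem states that the
resulting MLDA sampler is in detailed balance with $\pi$ when the approximations
do not depend on the state. Recent work supplies convergence bounds
\cite{FLARE,KR} and Hamiltonian subchains \cite{Ber} for such fixed approximations.

State dependence matters because the fine model has already been solved at the
current state, and this solution can be used to correct the coarse model nearby
\cite{CFO}. How to combine such corrections with subchains and multiple levels is
left open in \cite[Remark~3 and Sections~2.4 and~4]{MLDA}. The closest later work
known to us is the DART method of Kutri and Scheichl \cite{DART}, which runs a
subchain on a surrogate localised at the current state. As its authors explain,
the implemented chain is not in detailed balance with $\pi$, and its bias is
controlled by running the subchain close to equilibrium.

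We remove the hypothesis of state independence. This raises three difficulties.
(1)~The forward and reverse subchains have different targets, so their intractable
transition densities no longer cancel. We resolve this by reversing the complete
nested record of a step. Theorem~\ref{thm:main} establishes detailed balance for
arbitrary state-dependent hierarchies, and contains both MLDA and DA as special
cases. (2)~One would like the acceptance rate to stay high however long the
subchain is, as it does for an accurate fixed surrogate. Theorem~\ref{thm:sharp}
shows that this is impossible for any rule satisfying detailed balance. With error
$\eps$, the critical length is of order $\eps^{-2}$, and our rule attains it.
(3)~To go beyond that length, the proposal itself must change. Randomising the
point at which the surrogate is built gives an exact sampler whose acceptance
probability is bounded independently of the subchain length
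(Theorem~\ref{thm:anchor}). For the additive error model of \cite{CFO,MLDA}, this
can be done at no extra cost by splitting the observation noise between the levels
(Theorem~\ref{thm:split}).

Our tools have a history. Metropolis--Hastings corrections based on an involution
are treated in \cite{Tie,ALL}, and the reversal of simulated paths is used in
\cite{Neal,NCMC,CLY}. The reversal of a single-level record that includes rejected
proposals appears, for a different purpose, in \cite{Fan}. Random anchors are a
form of data augmentation \cite{TW}, related to auxiliary-variable and proximal
samplers \cite{TP,LST} and to split Gibbs samplers \cite{VDC}. The proof of
Theorem~\ref{thm:anchor} combines known comparisons of Dirichlet forms
\cite{MP,KR,QJW}. To our knowledge, the nested state-dependent rule, the matching
bounds of Theorem~\ref{thm:sharp} and the error model of Theorem~\ref{thm:split}
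are new.

The remainder is arranged as follows. Section~\ref{sec:basic} fixes notation.
Section~\ref{sec:db} constructs the sampler, proves detailed balance and compares
it with earlier methods. Section~\ref{sec:price} determines the price of long
subchains, and Sections~\ref{sec:anchor} and~\ref{sec:split} show how to avoid it.
Section~\ref{sec:examples} analyses three examples, and
Section~\ref{sec:conclusions} lists the questions that remain.

\section{State-Dependent Multilevel Delayed Acceptance}

\subsection{Basic Notions and State-Dependent Approximations}\label{sec:basic}

A Markov kernel $P$ is in \emph{detailed balance} with $\pi$ if the measure
$\pi(\dd\theta)P(\theta,\dd\theta')$ is symmetric. For such a kernel, with $\pi$
normalised, we write
\[
\Dir(f)=\tfrac12\int\big(f(\theta)-f(\theta')\big)^2\,\pi(\dd\theta)P(\theta,\dd\theta').
\]
The \emph{relaxation time} $\tau(P)$ is the least $\tau\ge1$ such that
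$\Var_\pi f\le\tau\,\Dir(f)$ for all $f\in L^2(\pi)$. The lazy kernel $(I+P)/2$
then converges in $L^2(\pi)$ at rate $1-1/(2\tau)$.

As in \cite{MLDA}, the state spaces may be embedded. Let $Y_0,\dots,Y_L$ carry
$\sigma$-finite reference measures, and let $X_\ell=Y_0\times\dots\times Y_\ell$
carry their product. We call the components of a state its \emph{blocks}. For
$\ell\ge1$ we write $\theta=(\theta_\rC,\theta_\rF)$, with coarse modes
$\theta_\rC\in X_{\ell-1}$ and fine modes $\theta_\rF\in Y_\ell$. A level without
fine modes corresponds to a one-point space $Y_\ell$.

A \emph{context} on level $\ell$ is a list $a=(a_L,\dots,a_{\ell+1})$ of
\emph{anchors} $a_k\in X_k$. These will be the current states of the finer chains.
The context on level $L$ is empty. For every level and context we are given an
unnormalised density $\pi_\ell^a$ on $X_\ell$ and a proposal density
$q_\ell^a(\cdot|\cdot)$ on $Y_\ell$, with $\pi_L=\pi$. Their dependence on $a$ is
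arbitrary, apart from joint measurability. For $\ell\ge1$, the length of the
subchain on level $\ell-1$ has a probability mass function $p_\ell$ on the
positive integers.

The main example has a prior $\mu$, data $d\in\mathbb R^m$ with whitened Gaussian
noise, and forward maps $F_\ell$. With
$B_k(\theta)=F_k(\theta)-F_{k-1}(\theta_\rC)$, the \emph{additive state-dependent
error model} is
\begin{equation}\label{eq:additive}
\pi_\ell^a(z)=\mu_\ell(z)\exp\Big(-\tfrac12\Big|F_\ell(z)+\sum_{k>\ell}B_k(a_k)-d\Big|^2\Big),
\end{equation}
where $\mu_\ell$ is the prior density on $X_\ell$.

\subsection{Detailed Balance with State-Dependent Approximations}\label{sec:db}

\subsubsection{Records and Their Reversal}

The density of the end point of a subchain is intractable. The density of
everything that happened along the way is not, so we keep all of it.

\begin{definition}
A \emph{record} on level $0$ from $\theta$ to $\psi$ is the pair
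$\omega=(\theta,\psi)$. Its \emph{reversal} is $\omega^*=(\psi,\theta)$. A record
on level $\ell\ge1$ from $\theta$ to $\psi$ is a list
\[
\omega=\big(\theta,\psi;(\omega_1,b_1),\dots,(\omega_n,b_n)\big),\qquad b_i\in\{0,1\},
\]
with the following structure. Put $z_0=\theta_\rC$. Each $\omega_i$ is a record on
level $\ell-1$ that starts at $z_{i-1}$. The state $z_i$ is the end point of
$\omega_i$ if $b_i=1$, and is $z_{i-1}$ if $b_i=0$. Finally, $z_n=\psi_\rC$. The
reversal is
\[
\omega^*=\big(\psi,\theta;(\tilde\omega_n,b_n),\dots,(\tilde\omega_1,b_1)\big),
\qquad
\tilde\omega_i=\begin{cases}\omega_i^*&\text{if }b_i=1,\\ \omega_i&\text{if }b_i=0.\end{cases}
\]
\end{definition}

Thus accepted moves are reversed, while rejected excursions keep their
orientation. In both cases $\tilde\omega_i$ starts at $z_i$, so $\omega^*$ is a
record from $\psi$ to $\theta$.

The \emph{shape} of a record consists of its lengths and bits at all depths. There
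are countably many shapes. Given its shape, a record is determined by its
\emph{free blocks}. These are the blocks of $\theta$ together with the
\emph{drawn blocks}: $\psi$ on level $0$, and on higher levels $\psi_\rF$ and the
drawn blocks of all the $\omega_i$. Let $\nu_\ell$ be the measure on records that
equals, on each shape, the product of the reference measures of the free blocks.

\begin{lemma}\label{lem:involution}
Reversal is an involution that preserves $\nu_\ell$.
\end{lemma}

\begin{proof}
The identity $\omega^{**}=\omega$ follows by induction on $\ell$. The shape of
$\omega^*$ depends only on that of $\omega$, so reversal permutes the shapes. Fix
a shape and regard the free blocks as distinct symbols. Let $[z]$ be the multiset
of symbols forming a state $z$, and let $D(\omega)$ be the multiset of drawn
blocks. We claim that
\begin{equation}\label{eq:multiset}
[\theta]+D(\omega)=[\psi]+D(\omega^*).
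\end{equation}
On level $0$ both sides equal $\{\theta,\psi\}$. On level $\ell\ge1$ we have
$[z_{i-1}]+D(\omega_i)=[z_i]+D(\tilde\omega_i)$, by induction if $b_i=1$ and
trivially if $b_i=0$. Sum over $i$, cancel $[z_1],\dots,[z_{n-1}]$, and add
$\{\theta_\rF,\psi_\rF\}$ to both sides. This gives \eqref{eq:multiset}. Hence the
free blocks of $\omega^*$ are a permutation of those of $\omega$, each remaining
in its own space $Y_k$. Such a permutation preserves the product measure.
\end{proof}

\subsubsection{The Multilevel Sampler}

For a record $\omega$ from $\theta$ to $\psi$ and any context $a$, define
recursively
\begin{align}
T_0^a(\omega)&=q_0^a(\psi|\theta),\qquad
T_\ell^a(\omega)=p_\ell(n)\,q_\ell^a(\psi_\rF|\theta_\rF)\prod_{i=1}^nW_{\ell-1}^{a,\theta}(\omega_i,b_i),\label{eq:T}\\
\alpha_\ell^a(\omega)&=\varrho_\ell\min\Big\{1,\frac{\pi_\ell^a(\psi)\,T_\ell^a(\omega^*)}{\pi_\ell^a(\theta)\,T_\ell^a(\omega)}\Big\},\label{eq:alpha}\\
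W_\ell^a(\omega,1)&=T_\ell^a(\omega)\,\alpha_\ell^a(\omega),\qquad
W_\ell^a(\omega,0)=T_\ell^a(\omega)\big(1-\alpha_\ell^a(\omega)\big).\label{eq:W}
\end{align}
We set $\alpha_\ell^a(\omega)=0$ if the denominator vanishes. Here
$\varrho_\ell=1$ for $\ell\ge1$, and $\varrho_0\in(0,1]$ allows the coarsest chain
to be lazy. The recursion is well founded, since $T_\ell$ involves only quantities
on level $\ell-1$. Note that $T_\ell^a(\omega^*)$ uses the context $(a,\psi)$.

\algbox{\textbf{Algorithm 1. State-Dependent MLDA (SD)}\\[1ex]
\textbf{function}: $(\theta',\omega,b)=\mathbf{SD}(\ell,a,\theta)$\\
\textbf{input}: level $\ell$, context $a$, current state $\theta\in X_\ell$\\
\textbf{output}: next state $\theta'$, record $\omega$, decision $b$
\begin{itemize}
\item If $\ell=0$, draw $\psi\sim q_0^a(\cdot|\theta)$ and put $\omega=(\theta,\psi)$.
\item If $\ell\ge1$, draw $n\sim p_\ell$, put $z_0=\theta_\rC$, and compute
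\[
(z_i,\omega_i,b_i)=\mathbf{SD}\big(\ell-1,(a,\theta),z_{i-1}\big),\qquad i=1,\dots,n.
\]
Draw $\psi_\rF\sim q_\ell^a(\cdot|\theta_\rF)$. Put $\psi=(z_n,\psi_\rF)$ and
$\omega=(\theta,\psi;(\omega_i,b_i)_{i=1}^n)$.
\item With probability $\alpha_\ell^a(\omega)$ return $(\psi,\omega,1)$. Otherwise
return $(\theta,\omega,0)$.
\end{itemize}}

The next lemma puts the acceptance probability in a form close to that of MLDA.

\begin{lemma}\label{lem:ratio}
For every context and every record from $\theta$ to $\psi$,
\begin{equation}\label{eq:flux}
\pi_\ell^a(\theta)W_\ell^a(\omega,1)
=\varrho_\ell\min\big\{\pi_\ell^a(\theta)T_\ell^a(\omega),\,\pi_\ell^a(\psi)T_\ell^a(\omega^*)\big\}
=\pi_\ell^a(\psi)W_\ell^a(\omega^*,1).
\end{equation}
If $\ell\ge1$, $\pi_{\ell-1}^{a,\psi}>0$ and $\pi_\ell^a(\theta)T_\ell^a(\omega)>0$,
then the ratio in \eqref{eq:alpha} equals
\begin{equation}\label{eq:explicit}
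\frac{\pi_\ell^a(\psi)\,\pi_{\ell-1}^{a,\psi}(\theta_\rC)}{\pi_\ell^a(\theta)\,\pi_{\ell-1}^{a,\psi}(\psi_\rC)}
\cdot\frac{q_\ell^a(\theta_\rF|\psi_\rF)}{q_\ell^a(\psi_\rF|\theta_\rF)}
\cdot\prod_{i=1}^n\frac{W_{\ell-1}^{a,\psi}(\omega_i,b_i)}{W_{\ell-1}^{a,\theta}(\omega_i,b_i)}.
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:flux} follows from \eqref{eq:alpha}, \eqref{eq:W} and
$\omega^{**}=\omega$. Applied on level $\ell-1$ in the context $(a,\psi)$, it gives
\[
\pi_{\ell-1}^{a,\psi}(z_i)\,W_{\ell-1}^{a,\psi}(\tilde\omega_i,b_i)
=\pi_{\ell-1}^{a,\psi}(z_{i-1})\,W_{\ell-1}^{a,\psi}(\omega_i,b_i)
\]
when $b_i=1$. For $b_i=0$ this identity is trivial. Multiply over $i$ and
substitute into $T_\ell^a(\omega^*)$.
\end{proof}

We are now ready for the main theorem.

\begin{theorem}\label{thm:main}
For any depth $L$, any subchain-length distributions and any state-dependent
densities $\pi_\ell^a$ and $q_\ell^a$, Alg.~1 on level $\ell$ in context $a$ is in
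detailed balance with $\pi_\ell^a$. In particular, the chain on level $L$ is in
detailed balance with $\pi$.

A step on level $L$ evaluates $\pi$ at one new state. All other densities are
evaluated only at states and anchors that occur in the record, and each subrecord
on level $k$ is processed in at most $2^{L-k}$ contexts. For the error model
\eqref{eq:additive}, the acceptance probabilities require no forward solves beyond
the one solve per proposal on each level that MLDA uses.
\end{theorem}

\begin{proof}
By induction on $\ell$, given $\theta$, the pair $(\omega,b)$ returned by Alg.~1
has density $W_\ell^a(\omega,b)$ with respect to counting measure on shapes and
decisions and the reference measures of the drawn blocks. Let $P$ be the resulting
kernel. For measurable $h\ge0$,
\begin{align*}
\int h(\theta,\theta')\,\pi_\ell^a(\dd\theta)P(\theta,\dd\theta')
={}&\int h(\theta,\psi)\,\pi_\ell^a(\theta)W_\ell^a(\omega,1)\,\nu_\ell(\dd\omega)\\
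&+\int h(\theta,\theta)\,\pi_\ell^a(\theta)W_\ell^a(\omega,0)\,\nu_\ell(\dd\omega).
\end{align*}
Substitute $\omega\mapsto\omega^*$ in the first integral on the right. By
Lemma~\ref{lem:involution} and \eqref{eq:flux}, the only effect is to exchange the
arguments of $h$. The second integral is unaffected by that exchange. This proves
detailed balance.

To compute the pair $\big(T_\ell^a(\omega),T_\ell^a(\omega^*)\big)$ it suffices to
know, in the two contexts $(a,\theta)$ and $(a,\psi)$, the corresponding pair for
each $\omega_i$ and the density on level $\ell-1$ at the start and end of
$\omega_i$. Each anchor is therefore the start or the end of an enclosing record,
which gives at most $2^{L-k}$ contexts on level $k$. In \eqref{eq:additive}, all
these densities are functions of forward solves already made at the proposals.
\end{proof}

\begin{remark}
If all densities are strictly positive, then by induction a record whose bits all
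equal $1$ has $T>0$ and $\alpha>0$ in every context, provided its lengths have
positive probability. Every set of positive reference measure can then be reached
in one step. The chain is irreducible and aperiodic, and hence $\pi$-ergodic.
\end{remark}

\subsubsection{Comparison with MLDA, DA and DART}

Let $\varrho_0=1$. If the densities are positive and do not depend on the context,
the product in \eqref{eq:explicit} equals $1$ and Alg.~1 is MLDA. If $L=1$, $n=1$
and there are no fine modes, then for an accepted coarse move $T_1(\omega)$ is the
effective proposal density of \cite{CF}, and Alg.~1 is DA. With the localised
surrogates of DART and a Metropolis--Hastings subchain started at the current
state, \eqref{eq:explicit} gives an exact correction for every $n$. It involves no
normalising constants and no mixing assumption.

\begin{remark}
The middle factor in \eqref{eq:explicit} is absent from Algorithms~4 and~5 of
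\cite{MLDA}, so the theorem there should be read with symmetric fine-mode
proposals. To see that the factor is needed, let $X_0$ be a point, let $\pi$ be
uniform on $Y_1=\{0,1\}$, and let $q_1(1|\cdot)=2/3$. Without the factor every
proposal is accepted, and the chain samples $q_1$.
\end{remark}

\subsection{The Price of Long Subchains}\label{sec:price}

The product in \eqref{eq:explicit} has $n$ factors, and one may suspect that a
better rule would avoid it. We now show that in the worst case it is optimal, up
to the constant in the exponent.

Take $L=1$, no fine modes, a coarse proposal $q$ that does not depend on the
anchor, and $\varrho_0=1/2$. Write $\gamma_x=\pi_0^x$ and $p=p_1$, and let $\pi$
be normalised. Assume that $\pi$ and all $\gamma_x$ are positive and that
\begin{equation}\label{eq:H}
\Big|\log\frac{\gamma_x(z')}{\gamma_x(z)}-\log\frac{\pi(z')}{\pi(z)}\Big|\le\eps
\qquad\text{for all $x$, whenever }q(z'|z)>0.
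\end{equation}
An \emph{admissible rule} is any way of accepting or rejecting the end point of
the subchain that results in detailed balance with $\pi$. It may use unlimited
computation and further randomness. Its \emph{acceptance rate} $\bar\alpha$ is the
probability of acceptance when $\theta\sim\pi$.

\begin{theorem}\label{thm:sharp}
Let $0<\eps\le1$ and $c=10^{-6}$.
\begin{itemize}
\item[(a)] Under \eqref{eq:H}, Alg.~1 satisfies
\[
\bar\alpha\ge\sum_np(n)\exp\big(-\tfrac12n\eps^2-\eps\sqrt n\big).
\]
\item[(b)] For each $m\ge2$ there is a problem of the form \eqref{eq:additive} on
a finite space, satisfying \eqref{eq:H}, such that for every $p$ and every
admissible rule,
\[
\bar\alpha\le\frac2m+\sum_np(n)\big(n^22^{-m}+3e^{-cn\eps^2}\big).
\]
\end{itemize}
\end{theorem}

Fix $n$ and let $m\to\infty$. The worst-case acceptance rates of Alg.~1 and of the
best admissible rule then both lie between $\exp(-n\eps^2/2-\eps\sqrt n)$ and
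$3\exp(-cn\eps^2)$.

\begin{proof}[Proof of (a)]
Reversal preserves $n$, so we may condition on $n$. Let $T^\circ$ be the density
of the record when every $\gamma_x$ is replaced by $\pi$. Let $\Prob^\circ$ be the
law with density $\pi(\theta)T^\circ(\omega)$. By Lemmas~\ref{lem:involution}
and~\ref{lem:ratio}, $\Prob^\circ$ is invariant under reversal. The densities
$T_1$ and $T^\circ$ vanish together. Write $T_1=T^\circ e^M$ with
$M=\sum_{i=1}^n\xi_i$, where $\xi_i$ is the log-likelihood ratio of the decision
$b_i$ under $\gamma_\theta$ and under $\pi$.

Consider a step whose acceptance probabilities under $\gamma_\theta$ and $\pi$ are
nonzero. Both are at most $1/2$, and by \eqref{eq:H} their logarithms differ by at
most $\eps$. The function $t\mapsto\log(1-e^t)$ is $1$-Lipschitz where
$e^t\le1/2$, so the same bound holds for the rejection probabilities. Thus
$|\xi_i|\le\eps$. If both acceptance probabilities are zero, then $\xi_i=0$.

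Under $\Prob^\circ$, given the past and the $i$th proposal, $e^{\xi_i}$ has mean
$1$. By Hoeffding's lemma the conditional mean of $\xi_i$ is at least $-\eps^2/2$.
Hence $M\ge M'-n\eps^2/2$, where $M'$ is a sum of martingale differences with
$\E^\circ M'=0$ and $\E^\circ(M')^2\le n\eps^2$. Since $M'(\omega)$ and
$M'(\omega^*)$ have the same law,
\[
\E^\circ\min\{M'(\omega),M'(\omega^*)\}
=-\tfrac12\E^\circ|M'(\omega)-M'(\omega^*)|\ge-\eps\sqrt n.
\]
By \eqref{eq:flux}, $\bar\alpha=\E^\circ\exp\min\{M(\omega),M(\omega^*)\}$.
Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
\emph{The problem.} A state $z=(i,\sigma)$ consists of a label
$i=i(z)\in\{1,\dots,m\}$ and a spin $\sigma_j=\pm1$ at each site $j\in\{0,1\}^m$.
The prior is uniform and $d=0$. With $\delta=\eps/4$ and $\mathbf e_i$ the $i$th
unit vector, put
\[
F_0(z)=\big(\chi_1(\sigma),\dots,\chi_m(\sigma)\big),\qquad
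\chi_k(\sigma)=\prod_{j:\,j_k=1}\sigma_j,\qquad B_1(z)=\delta\,\mathbf e_{i(z)}.
\]
Then $\pi(z)\propto\exp(-\delta\chi_{i(z)}(\sigma))$ and
$\gamma_x(z)\propto\exp(-\delta\chi_{i(x)}(\sigma))$. The oscillation of
$\log(\pi/\gamma_x)$ is at most $4\delta=\eps$, so \eqref{eq:H} holds. The
symmetric proposal $q$ flips the spin at a uniformly chosen site and draws a new
uniform label. Flipping site $j$ changes the sign of $\chi_k$ exactly when $j_k=1$.

\emph{Reduction to a test.} Let $Q(x,y)$ be the probability that the subchain from
$x$ ends at $y$. Any admissible rule satisfies
\[
\bar\alpha\le\sum_{x,y}\min\{\pi(x)Q(x,y),\,\pi(y)Q(y,x)\}.
\]
Let $N_k(x,y)$ count the sites with $j_k=1$ at which the spins of $x$ and $y$
differ. Put $S(x,y)=N_{i(y)}(x,y)-N_{i(x)}(x,y)$, so that $S(y,x)=-S(x,y)$. Bound
the minimum by its first entry where $S\le0$ and by its second entry where $S>0$.
This gives
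\begin{equation}\label{eq:test}
\bar\alpha\le2\,\Prob\big(S(x,y)\le0\big),\qquad x\sim\pi,\quad y\sim Q(x,\cdot).
\end{equation}

\emph{The drift.} Fix $x$ and $n$, and put $i=i(x)$. Let $j^1,\dots,j^n$ be the
proposed sites and $b_1,\dots,b_n$ the decisions. A proposal is accepted with
probability $\frac12e^{-2\delta}$ if $j_i=1$ and currently $\chi_i=-1$, and with
probability $\frac12$ otherwise. Define
\[
S_k=\sum_{t=1}^nb_t\,(j_k^t-j_i^t).
\]
For $k\ne i$, each summand has conditional mean
\[
\tfrac18(1-e^{-2\delta})\,\mathbf 1\{\chi_i=-1\}\ge\tfrac\delta8\,\mathbf 1\{\chi_i=-1\}.
\]
If $\chi_i=+1$, it becomes $-1$ in the next step with probability $1/4$. Hence the
sum of two consecutive summands lies in $[-2,2]$ and has conditional mean at least
$\delta/32=\eps/128$. A leftover summand has nonnegative conditional mean. For
$n\ge2$ we have $\lfloor n/2\rfloor^2/\lceil n/2\rceil\ge n/6$, so the
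Azuma--Hoeffding inequality gives
\[
\Prob(S_k\le0)\le\exp\Big(-\frac{(\lfloor n/2\rfloor\eps/128)^2}{8\lceil n/2\rceil}\Big)\le e^{-cn\eps^2}.
\]
Thus $\Prob(S_k\le0)\le\frac32e^{-cn\eps^2}$ for all $n\ge1$.

\emph{Conclusion.} Let $k=i(y)$ if some proposal was accepted, and let $k$ be a
fresh uniform label otherwise. Proposed labels do not affect the decisions, so $k$
is uniform and independent of $(j^t,b_t)_{t\le n}$. If the proposed sites are
distinct, then $S(x,y)=S_k$. Therefore
\[
\Prob(S\le0)\le\binom n22^{-m}+\frac1m+\frac32e^{-cn\eps^2}.
\]
Average over $n$ and apply \eqref{eq:test}.
\end{proof}

\begin{remark}
In this problem, MLDA with any one $\gamma_x$ held fixed accepts every proposal
with probability at least $e^{-\eps}$. The loss is caused by state dependence
alone. A long subchain reveals which anchor produced it, and so cannot be mistaken
for its own reversal.
\end{remark}

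\subsection{Randomised Anchors}\label{sec:anchor}

The last remark suggests the remedy, which is to let both directions share one
random anchor. From now on all levels have the same state space $X$, and anchors
may take values in any measure space. For $\ell\ge1$ let $r_\ell^a(u|\theta)$ be a
probability density for the new anchor $u$. Assume that $\pi_{\ell-1}^{a,u}(z)>0$
whenever $\pi_\ell^a(z)r_\ell^a(u|z)>0$, and that the densities have finite,
positive mass in all contexts that can occur. On the set
$\{\pi_{\ell-1}^{a,u}>0\}$ define
\[
w^{a,u}(z)=\frac{\pi_\ell^a(z)\,r_\ell^a(u|z)}{\pi_{\ell-1}^{a,u}(z)}.
\]

\algbox{\textbf{Algorithm 2. MLDA with Randomised Anchors (RA)}\\[1ex]
\textbf{function}: $\theta'=\mathbf{RA}(\ell,a,\theta)$\\
\textbf{input}: level $\ell$, context $a$, current state $\theta\in X$\\
\textbf{output}: next state $\theta'$
\begin{itemize}
\item If $\ell=0$, return one step of a kernel $P_0^a$ in detailed balance with $\pi_0^a$.
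\item Otherwise draw $u\sim r_\ell^a(\cdot|\theta)$ and, independently, $n\sim p_\ell$.
\item Starting at $\theta$, apply $\mathbf{RA}(\ell-1,(a,u),\cdot)$ $n$ times to obtain $\psi$.
\item Return $\psi$ with probability $\min\{1,w^{a,u}(\psi)/w^{a,u}(\theta)\}$, and $\theta$ otherwise.
\end{itemize}}

Write $P_\ell^a$ for the kernel of Alg.~2. No record is needed. Any
state-dependent family $\gamma_u$ fits this scheme: draw $u$ near $\theta$ and
take $\pi_{\ell-1}^{a,u}(z)=\gamma_u(z)\,r_\ell^a(u|z)$. Then
$w^{a,u}=\pi_\ell^a/\gamma_u$. If $\log(\pi_\ell^a/\gamma_u)$ has oscillation at
most $\eps$ on the set $\{z:r_\ell^a(u|z)>0\}$, every proposal is accepted with
probability at least $e^{-\eps}$, whatever $n$ is. Building $\gamma_u$ may cost a
second fine solve, at $u$.

\begin{lemma}\label{lem:subchain}
Let $\tau(K)\le\tau'$, let $Q=J^{-1}\sum_{n=1}^JK^n$, and put $\bar n=(J+1)/2$.
Then $\tau(Q)\le1+\tau'/\bar n$.
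\end{lemma}

\begin{proof}
On centred functions the spectrum of $K$ lies in $[-1,1-1/\tau']$. The polynomial
$h(t)=J^{-1}\sum_{n=1}^Jt^n$ is nonpositive on $[-1,0]$ and increasing on $[0,1]$.
For $t\in[0,1]$, concavity in $n$ gives $1-t^n\ge(n/J)(1-t^J)$. Hence
\[
1-h(t)\ge\frac{\bar n}J(1-t^J)\ge\bar n(1-t)h(t).
\]
At $t=1-1/\tau'$ this yields $1-h(t)\ge(1+\tau'/\bar n)^{-1}$.
\end{proof}

\begin{theorem}\label{thm:anchor}
The kernel $P_\ell^a$ is in detailed balance with $\pi_\ell^a$.

Suppose further that $p_\ell$ is uniform on $\{1,\dots,J_\ell\}$, with mean
$\bar n_\ell$. Let $G$ be a set of anchors such that, for $u\in G$, the function
$\log w^{a,u}$ has oscillation at most $\eps$ and
$\tau(P_{\ell-1}^{a,u})\le\tau'$. Let $g>0$ satisfy
\begin{equation}\label{eq:g}
\E\big[\Var(f(\theta)\mid u)\,\mathbf 1_G(u)\big]\ge g\Var f(\theta)\qquad\text{for all }f\in L^2(\pi_\ell^a),
\end{equation}
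where $\theta\sim\pi_\ell^a$ and $u\sim r_\ell^a(\cdot|\theta)$. Then
\begin{equation}\label{eq:recursion}
\tau(P_\ell^a)\le\frac{e^\eps}g\Big(1+\frac{\tau'}{\bar n_\ell}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Normalise $\pi_\ell^a$ and write $w=w^{a,u}$. By induction, the kernel
$Q^u=\sum_np_\ell(n)(P_{\ell-1}^{a,u})^n$ is in detailed balance with
$\pi_{\ell-1}^{a,u}$. The accepted moves have the measure
\begin{equation}\label{eq:RAflux}
\int\dd u\;\min\{w(\theta),w(\psi)\}\,\pi_{\ell-1}^{a,u}(\dd\theta)\,Q^u(\theta,\dd\psi).
\end{equation}
This measure is symmetric, which proves detailed balance.

For $u\in G$, choose $w_->0$ with $w_-\le w\le e^\eps w_-$. By
Lemma~\ref{lem:subchain}, the contribution of $u$ to $\Dir(f)$ is at least
\[
\frac{w_-}{1+\tau'/\bar n_\ell}\min_{t\in\mathbb R}\int(f-t)^2\,\dd\pi_{\ell-1}^{a,u}
\ge\frac{e^{-\eps}}{1+\tau'/\bar n_\ell}\min_{t\in\mathbb R}\int(f(z)-t)^2\,r_\ell^a(u|z)\,\pi_\ell^a(\dd z).
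\]
The integral of the last minimum over $u\in G$ is the left side of \eqref{eq:g}.
\end{proof}

In particular, suppose that $e^\eps/g\le A$ and $\bar n_\ell\ge2A$ on every level,
in all contexts built from anchors in the respective sets $G$. If $\tau_0$ bounds
$\tau(P_0^a)$ in those contexts, then iterating \eqref{eq:recursion} gives
\begin{equation}\label{eq:depth}
\tau(P_L)\le2A+2^{-L}\tau_0.
\end{equation}

\subsection{A State-Dependent Error Model Without Additional Solves}\label{sec:split}

In \eqref{eq:additive} the anchor enters only through the vector $B_\ell(\theta)$.
We can therefore randomise this vector directly and avoid the second solve. The
added noise is taken out of the observation noise, so that it becomes part of the
model and does not act as a further approximation error.

Let $\varphi_v$ be the density of $\mathcal N(0,vI_m)$. Choose $s_1,\dots,s_L>0$
with sum less than $1$, and put $v_L=1$ and $v_{\ell-1}=v_\ell-s_\ell$. The
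context is summarised by the shifted data $d_\ell$, where $d_L=d$ and
$d_{\ell-1}=d_\ell-u$. With the prior $\mu$ as reference measure, take
\begin{equation}\label{eq:splitting}
\pi_\ell^{d_\ell}(z)=\varphi_{v_\ell}\big(d_\ell-F_\ell(z)\big),\qquad
u\sim\mathcal N\Big(B_\ell(\theta)+\frac{s_\ell}{v_\ell}\big(d_\ell-F_\ell(\theta)\big),\ \frac{s_\ell v_{\ell-1}}{v_\ell}I_m\Big).
\end{equation}
The coarsest kernel is assumed to depend on the data and the context only through
$d_0$. The subchain thus uses the model $F_{\ell-1}+u$, and as $s_\ell\to0$ this
becomes the correction $F_{\ell-1}+B_\ell(\theta)$ of \eqref{eq:additive}. We
write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:split}
Alg.~2 with \eqref{eq:splitting} is in detailed balance with the posterior. It
needs one forward solve per proposal on each level, and on level $\ell\ge1$ it
accepts with probability
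\begin{equation}\label{eq:splitalpha}
\min\Big\{1,\exp\Big(\frac{|u-B_\ell(\theta)|^2-|u-B_\ell(\psi)|^2}{2s_\ell}\Big)\Big\}.
\end{equation}
Put $\Delta=B_\ell(\psi)-B_\ell(\theta)$. The following hold for all
subchain-length distributions.
\begin{itemize}
\item[(a)] For any $d_\ell$ and any current state $\theta$, if $|\Delta|\le\delta$
almost surely, then the rejection probability is at most
\[
\frac{\delta\,|d_\ell-F_\ell(\theta)|}{v_\ell}+\delta\sqrt{\frac m{s_\ell}}+\frac{\delta^2}{2s_\ell}.
\]
\item[(b)] Suppose that the data are drawn from the model and that the finest
chain starts in the corresponding posterior. Then at every step on every level
$\ell\ge1$,
\begin{equation}\label{eq:closedform}
\Prob(\text{accept}\mid\theta,\psi)=2\,\Phi\Big(-\frac{|\Delta|}{2\sqrt{s_\ell}}\Big).
\end{equation}
If $B_\ell\in L^2(\mu)$, the rejection probability is at most
$\varsigma_\ell/\sqrt{s_\ell}$, where
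\[
\varsigma_\ell^2=\E\big|B_\ell(\theta)-\E[B_\ell(\theta)\mid d_{\ell-1}]\big|^2
\le\E_\mu\big|B_\ell-\E_\mu B_\ell\big|^2.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $s=s_\ell$, $v=v_\ell$, $\rho=d_\ell-F_\ell(\theta)$ and
$\eta=u-B_\ell(\theta)$. Then $\rho-\eta=d_{\ell-1}-F_{\ell-1}(\theta)$.
Completing the square gives
\begin{equation}\label{eq:gauss}
\varphi_v(\rho)\,\varphi_{s(v-s)/v}(\eta-s\rho/v)=\varphi_{v-s}(\rho-\eta)\,\varphi_s(\eta).
\end{equation}
Hence $w(z)=\varphi_s(u-B_\ell(z))$. This proves \eqref{eq:splitalpha}, and
detailed balance follows from Theorem~\ref{thm:anchor}. Only the solves at
$\theta$ and $\psi$ enter \eqref{eq:splitting} and \eqref{eq:splitalpha}.

(a) The inequality $1-e^{-t}\le t$ bounds the conditional rejection probability by
$\delta|\eta|/s+\delta^2/(2s)$. Moreover $\E|\eta|\le s|\rho|/v+\sqrt{ms}$.

(b) Call $(\theta,d_\ell)$ \emph{calibrated} if $\theta\sim\mu$ and
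$d_\ell-F_\ell(\theta)\sim\mathcal N(0,v_\ell I_m)$ independently of $\theta$.
Equivalently, $d_\ell$ has its marginal law and $\theta$ follows
$\pi_\ell^{d_\ell}$ given $d_\ell$. A step on level $\ell$ leaves
$\pi_\ell^{d_\ell}$ invariant, so it preserves calibration.

If $(\theta,d_\ell)$ is calibrated, then \eqref{eq:gauss} shows that $\theta$,
$\rho-\eta$ and $\eta$ are independent, with laws $\mu$,
$\mathcal N(0,v_{\ell-1}I_m)$ and $\mathcal N(0,sI_m)$. Thus
$(\theta,d_{\ell-1})$ is calibrated on level $\ell-1$ and independent of $\eta$.
The initial pair on level $L$ is calibrated, and subchain lengths are drawn
independently of the states. By induction, every step on every level starts from a
calibrated pair.

The subchain depends only on $(\theta,d_{\ell-1})$ and fresh randomness. Hence
$\eta$ is independent of $(\theta,\psi)$, and
\[
\Prob(\text{accept}\mid\theta,\psi)=\int\min\{\varphi_s(\eta),\varphi_s(\eta-\Delta)\}\,\dd\eta
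=2\,\Phi\Big(-\frac{|\Delta|}{2\sqrt s}\Big).
\]
Finally, $(\theta,d_{\ell-1})$ and $(\psi,d_{\ell-1})$ have the same law, so
$\E|\Delta|\le2\varsigma_\ell$. The stated bound follows from $1-2\Phi(-t)\le t$.
\end{proof}

\begin{remark}
Formula~\eqref{eq:closedform} involves neither the dimensions nor the size of
$B_\ell$, only its increment. Its form cannot be improved in general. Let $L=1$
and $F_0\equiv0$, and let the proposal be in detailed balance with $\mu$ and
independent of the data. The same integral shows that the Metropolis--Hastings
rule, which maximises acceptance under detailed balance, has averaged acceptance
probability $2\Phi(-|\Delta|/2)$.
\end{remark}

\section{Examples}\label{sec:examples}

A high acceptance rate is useful only if the chain also moves. The three examples
below verify this for Alg.~2. They are analytical, and the constants have not been
optimised.

\subsection{The Spin Problem}

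Return to the problem in Theorem~\ref{thm:sharp}(b). Take
$m=\lceil\eps^{-1/2}\rceil$ and a fixed length $n=\lceil\eps^{-3}\rceil$, and let
$\eps\to0$. With the anchor at the current state, every admissible rule has
$\bar\alpha\to0$. The expected number of spins changed per fine solve is therefore
$o(n)$.

Now use \eqref{eq:splitting} with $s_1=m^{-2}$ and the same lazy Metropolis
subchain. Here $|\Delta|\le\eps$ and $|d-F_1|\le\sqrt m+1$, so
Theorem~\ref{thm:split}(a) bounds the rejection probability by $O(\eps^{1/4})$.
The subchain targets a density proportional to $\exp(-u\cdot F_0(z)/(1-s_1))$.
Given $u$, each coarse proposal is therefore accepted with probability at least
$\frac12\exp(-2\|u\|_1/(1-s_1))$. Since
$\E\|u\|_1\le\eps/4+ms_1+m\sqrt{s_1}\le2$, Jensen's inequality bounds the average
of this probability below by $\frac12e^{-6}$. The proposed sites are distinct with
probability tending to $1$. Thus Alg.~2 changes at least $(\frac12e^{-6}-o(1))n$
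spins per fine solve on average.

\subsection{Deep Hierarchies of Bounded Forward Maps}

Finite element hierarchies for uniformly elliptic flow problems typically have
bounded forward maps and geometrically decaying errors $B_\ell$. In that
situation, the smallness condition below holds for all $L$ once the coarsest mesh
is fine enough.

\begin{proposition}
Suppose that $\sup_X|d-F_L|\le R$, that $B_\ell(X)$ has diameter at most
$\delta_\ell$ with $\delta_\ell>0$, and that
\[
\sqrt m\,(R+\sqrt m)\sum_{\ell=1}^L\delta_\ell\le\tfrac14.
\]
Use \eqref{eq:splitting} with $s_\ell=m\delta_\ell^2$ and uniform subchain lengths
of mean at least $1200$. Then
\[
\tau(P_L)\le1200+2^{-L}\tau_0,
\]
where $\tau_0$ bounds the relaxation time of the coarsest chain over all $d_0$
with $\sup_X|d_0-F_0|\le R+1$.
\end{proposition}

\begin{proof}
The hypothesis gives $\sqrt{s_\ell}\,(R+1)\le1/4$, $v_\ell\ge1/2$ and
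$3m\sum_\ell\delta_\ell\le1$. On level $\ell$ let
\[
G=\{u:\ \sup_X|u-B_\ell|\le3m\delta_\ell\}.
\]
Since $d_{\ell-1}-F_{\ell-1}=d_\ell-F_\ell-(u-B_\ell)$, every context built from
such anchors satisfies $\sup_X|d_\ell-F_\ell|\le R+1$. Fix such a context and drop
the index $\ell$. For $u\in G$, the oscillation of $\log w=-|u-B|^2/(2s)+\text{const}$
is at most $3m\delta^2/s=3$.

It remains to bound $g$. Let $\bar r$ be the marginal density of $u$. With $\pi$
the normalised target on this level, the left side of \eqref{eq:g} equals
\[
\frac12\iint\big(f(z)-f(z')\big)^2\int_G\frac{r(u|z)\,r(u|z')}{\bar r(u)}\,\dd u\;\pi(\dd z)\,\pi(\dd z').
\]
By the Cauchy--Schwarz inequality, we may take
$g=\inf_{z,z'}\big(\int_G\sqrt{r(u|z)r(u|z')}\,\dd u\big)^2$.

Here $r(\cdot|z)$ is the density of $\mathcal N(H(z),\sigma^2I_m)$, where
$s/2\le\sigma^2\le s$ and $|H-B|\le2s(R+1)\le\sqrt s/2$. In particular
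$|H(z)-H(z')|\le\delta+\sqrt s\le2\sqrt s$. The square root above equals
$\exp(-|H(z)-H(z')|^2/(8\sigma^2))\ge e^{-1}$ times the Gaussian density with
covariance $\sigma^2I_m$ centred at the midpoint of $H(z)$ and $H(z')$. This
midpoint is within $\delta+\sqrt s/2$ of every value of $B$. By Markov's
inequality, that Gaussian has mass at least $1/2$ within distance $\sqrt{2ms}$ of
its centre. Since $\delta+\sqrt s/2+\sqrt{2ms}\le3m\delta$, it has mass at least
$1/2$ in $G$. Thus $g\ge e^{-2}/4$, and \eqref{eq:depth} applies with
$A=600\ge4e^5$.
\end{proof}

Neither the parameter dimension nor constant offsets in the coarse models enter
the hypotheses on $B_\ell$. For unbounded forward maps, such as those arising from
log-Gaussian permeabilities, the averaged bound of Theorem~\ref{thm:split}(b)
still applies whenever $B_\ell\in L^2(\mu)$.

\subsection{Log-Concave Targets}

Let $\pi\propto e^{-U}$ on $\mathbb R^D$, with $U$ smooth and $\lambda$-strongly
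convex. Let $V$ be a smooth convex surrogate such that $U-V$ is $\Gamma$-Lipschitz,
$\Gamma>0$. We localise the surrogate as in DART, but at a random anchor:
\[
u\sim\mathcal N(\theta,hI_D),\qquad
\gamma_u(z)\propto\exp\big(-V(z)-|z-u|^2/(2h)\big).
\]
Apply Alg.~2 with $L=1$ and $\pi_0^u\propto\gamma_u$. Then $w\propto e^{V-U}$, so
each step evaluates $U$ once and never uses its gradient.

Assume that the subchain kernels satisfy $\tau(Q^u)\le2$. By
Lemma~\ref{lem:subchain}, this holds for uniform lengths whose mean is at least
$\sup_u\tau(P_0^u)$. If $\nabla V$ is $M$-Lipschitz, a suitably scaled random walk
Metropolis kernel has $\tau(P_0^u)=O(D(1+hM))$ by \cite{ALPW}.

\begin{proposition}\label{prop:logconcave}
Let the initial law have density at most $\beta$ with respect to $\pi$, and let
$0<\delta<1$. Put
\[
\Lambda=\log\frac{2\beta(1+\Gamma^2/\lambda)}\delta,\qquad
h=\frac1{64\,\Gamma^2\Lambda},\qquad T=1+\frac1{\lambda h}.
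\]
The lazy version of Alg.~2 is within $\delta$ of $\pi$ in total variation after
any $N\ge60\,T\log(\beta/\delta)$ steps. Thus $O((1+\Gamma^2/\lambda)\Lambda^2)$
evaluations of $U$ suffice.
\end{proposition}

\begin{proof}
We use two known facts. First, a $\Gamma$-Lipschitz function is sub-Gaussian with
variance proxy $\Gamma^2h$ under any $h^{-1}$-strongly log-concave law \cite{BGL}.
Second, the Gibbs sampler $\theta\to u\to\theta'$ contracts the $\chi^2$
divergence from $\pi$ by a factor $(1+\lambda h)^{-2}$ \cite{CCSW}. Its norm on
centred functions is therefore at most $(1+\lambda h)^{-1}$, which gives
$\Var_\pi f\le T\,\E\Var(f\mid u)$.

Let $\pi_u$ be the law of $\theta$ given $u$, and normalise
$w=\dd\pi_u/\dd\gamma_u$. Both $\pi_u$ and $\gamma_u$ are $h^{-1}$-strongly
log-concave, and $\log w$ is $\Gamma$-Lipschitz. From $\E_{\gamma_u}w=1$ and the
sub-Gaussian bound we get $\E_{\gamma_u}\log w\ge-\Gamma^2h/2\ge-1/2$. Similarly,
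$\E_{\pi_u}w^{-1}=1$ gives $\E_{\pi_u}\log w\le1/2$. Hence
\[
\gamma_u(w<e^{-1})\le\zeta,\qquad\pi_u(w>e)\le\zeta,\qquad
\zeta=e^{-1/(8\Gamma^2h)}=e^{-8\Lambda}.
\]
Let $0\le f\le1$. By \eqref{eq:RAflux}, $\Dir(f)=\E\,\Dir_u(f)$, where
\[
\Dir_u(f)=\tfrac12\int\min\{w(z),w(z')\}\big(f(z)-f(z')\big)^2\gamma_u(\dd z)Q^u(z,\dd z')
\ge e^{-1}\big(\tfrac12\Var_{\gamma_u}f-\zeta\big).
\]
Also $\Var_{\pi_u}f\le e\Var_{\gamma_u}f+\zeta$. Combining these bounds and
averaging over $u$ gives
\[
\Var_\pi f\le T\big(15\,\Dir(f)+7\zeta\big).
\]

Let $\beta f_k$ be the density of the lazy chain after $k$ steps, relative to
$\pi$, so that $0\le f_k\le1$. The lazy kernel is positive semidefinite, and so
\[
\Var_\pi f_k-\Var_\pi f_{k+1}\ge\tfrac12\Dir(f_k)\ge\frac{\Var_\pi f_k-7T\zeta}{30T}.
\]
It follows that $\Var_\pi f_N\le e^{-N/(30T)}+7T\zeta$. Since $\Lambda\ge\log2$
and $T\le64\Lambda(1+\Gamma^2/\lambda)$, we have
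$7T\zeta\le112\Lambda e^{-6\Lambda}\delta^2/\beta^2\le2\delta^2/\beta^2$. The total
variation distance is at most $\frac\beta2(\Var_\pi f_N)^{1/2}\le\delta$.
\end{proof}

Suppose that $U$ has condition number $\kappa$. Kutri and Scheichl \cite{DART}
obtain a warm-start bound of order $\kappa\max\{\kappa,D\}$ for DART when the
gradient error satisfies $\Gamma^2\lesssim\lambda\kappa\max\{1,\kappa/D\}$. For
the same $\Gamma$, Proposition~\ref{prop:logconcave} gives
$\kappa\max\{1,\kappa/D\}$ up to logarithms. This is smaller by a factor $D$, and
the chain has no asymptotic bias. Their error bound is required only on a ball
around the mode, whereas ours is global, so neither result contains the other. The
use of Lipschitz concentration to obtain a dimension-free proximal step goes back
to \cite{GLL}.

\section{Conclusions and Future Work}\label{sec:conclusions}

State independence is not needed for multilevel delayed acceptance to be exact.
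Reversing the nested record of a step gives detailed balance for every
state-dependent hierarchy. For two levels with a lazy coarse chain, the resulting
rule tolerates subchains of length of order $\eps^{-2}$, and no admissible rule
does better in the worst case. Randomised anchors remove this restriction. For the
additive error model they do so with the same number of forward solves as MLDA.

Some questions remain. We have determined the worst-case acceptance rate only for
two levels and only up to the constant in the exponent, and the lower bound on
what can be lost does not cover rules that preserve $\pi$ without satisfying
detailed balance. For general surrogates, it would be useful to reduce the factor
$2^{L-k}$ in Theorem~\ref{thm:main}. The closed form \eqref{eq:closedform} is an
average over the data, while our bound for fixed data depends on $m$. Finally, the
variances $s_\ell$ trade acceptance against the constant $g$ in \eqref{eq:g}.
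Their best choice in applications calls for numerical study, which we have not
undertaken.

\end{document}
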